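\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\BB{\mathbb{B}}
\def\varep{\varepsilon}
\def\psh{\mathrm{PSH}}
\def\capa{\mathrm{Cap}}
\def\reg{\mathrm{reg}}
\def\sing{\mathrm{sing}}

\begin{document}

\title[A short proof of the continuity of Monge-Amp\`ere potentials]{A short proof of the continuity of Monge-Amp\`ere potentials on compact K\"ahler spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cho and Choi that bounded solutions to complex Monge-Amp\`ere equations with $L^p$ densities, $p>1$, on compact K\"ahler spaces are continuous. The proof applies a local $L^\infty$ estimate at a maximum point of $\lambda\varphi-\varphi_*$, where $\varphi$ is the solution and $\lambda<1$. The estimate is deduced from the classical one in the unit ball of $\CC^n$ by coordinate projections. We use neither resolution of singularities nor pluripotential theory on singular spaces, and we do not assume local irreducibility.
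\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $X$ is a reduced complex space of pure dimension $n\geq1$, with regular part $X^\reg$ and singular part $X^\sing$. Small open subsets of $X$ are identified with their images under local embeddings into $\CC^N$.

\begin{definition}\label{def psh}
A function on an open set $U\subset X$ is \emph{plurisubharmonic} if, near every point and in some local embedding, it is the restriction of a plurisubharmonic function on an open subset of $\CC^N$. We write $\psh(U)$ for the set of such functions. Pluriharmonic functions and smooth strictly plurisubharmonic functions are defined by restriction in the same way.
\end{definition}

\begin{definition}
A \emph{K\"ahler form} $\omega$ on $X$ is given by smooth strictly plurisubharmonic \emph{local potentials} $\rho_\alpha$ on the members of an open cover, with pluriharmonic differences. We write $\varphi\in\psh(\omega)$ if all the functions $\rho_\alpha+\varphi$ are plurisubharmonic.
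\end{definition}

On $X^\reg$ we have $\omega=dd^c\rho_\alpha$. For bounded $\varphi\in\psh(\omega)$, the measure $(\omega+dd^c\varphi)^n$ is the Bedford-Taylor measure $(dd^c(\rho_\alpha+\varphi))^n$ on $X^\reg$, extended by zero \cite{BT82,Bed82}. We are concerned with the equation
\begin{equation}\label{MA}
(\omega+dd^c\varphi)^n=f\omega^n,\qquad 0\leq f\in L^p(X,\omega^n),\quad p>1,
\end{equation}
which is satisfied, for instance, by singular K\"ahler-Einstein potentials \cite{EGZ09}.

\begin{theorem}\label{main}
Let $(X,\omega)$ be a compact K\"ahler space and let $0\leq f\in L^p(X,\omega^n)$ with $p>1$. If $\varphi\in\psh(\omega)$ is bounded and $(\omega+dd^c\varphi)^n\leq f\omega^n$ on $X^\reg$, then $\varphi$ is continuous on $X$. In particular, every bounded solution to \eqref{MA} is continuous.
\end{theorem}

For locally irreducible $X$, the continuity of solutions to \eqref{MA} is the main theorem of Cho and Choi \cite[Theorem 1.3]{CC24}. The case of manifolds is due to Ko\l odziej \cite{Kol98}. Earlier results on singular spaces required a condition on the class of $\omega$ or treated isolated singularities \cite{DZ10,CGZ13,GGZ23}. Recently Dang \cite{Dang26} obtained a version for Hermitian forms on varieties with log terminal singularities.

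The proof in \cite{CC24} follows the scheme of \cite[Section 2.4]{Kol98} and has two parts. The first is a local $L^\infty$ estimate. It is obtained from capacity theory on singular spaces and from the volume-capacity inequality of \cite{GGZ23}, which relies on a singular Dirichlet problem, a subextension lemma and a resolution of singularities. The second part arranges the boundary condition in this estimate. A point is selected by two successive extremal problems, the values of $\varphi$ on the sets of nearly maximal oscillation are analyzed, and a Hartogs lemma is proved on a resolution. In \cite{Dang26} the point is selected in the same way, while the local estimate is proved on a resolution by means of an auxiliary subsolution.

We keep Ko\l odziej's idea of comparing a local potential with a multiple of its regularization, and we simplify both parts.
\begin{enumerate}
\item The local estimate (Theorem \ref{estimate}) follows from one application of the comparison principle on $X^\reg$. The subsolution it requires is a sum of functions pulled back from the unit ball of $\CC^n$ by the coordinate projections (Lemma \ref{subsolution}). No information about the singularities is needed, not even that the projections are finite.
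\item We fix $\lambda<1$ first and then maximize the single function $\lambda\varphi-\varphi_*$, where $\varphi_*$ is the lower semicontinuous regularization of $\varphi$. The boundary condition then holds because a decreasing sequence of nonempty compact sets has nonempty intersection.
\end{enumerate}

We do not know of an earlier use of these two steps for this problem, but both have familiar sources. Writing the volume form of an analytic set as a sum over coordinate projections is the usual way to prove Lelong's theorem on the local finiteness of volume; see \cite[Chapter 0, Section 2]{GH78}. Stability estimates are derived from auxiliary subsolutions in \cite{GL23,Fang25,Dang26}, and our choice of density in the proof of Theorem \ref{estimate} appears in the last two papers. Scaling a subsolution before maximizing its difference with a supersolution is a standard device for viscosity solutions; see \cite{CIL92}, and \cite{EGZ17} for comparison principles in the K\"ahler setting.

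Sections \ref{sect local} and \ref{sect proof} contain the proof of Theorem \ref{main}. Apart from basic properties of plurisubharmonic functions and of the Bedford-Taylor operator, they use two classical results on smooth spaces: the comparison principle and Ko\l odziej's $L^\infty$ bound in the ball. Neither is a statement about continuity. Section \ref{sect ball} recalls a proof of the second one and can be skipped by readers who know it.

\section{Pluripotential theory on the regular locus}\label{sect local}

\subsection{Local $L^\infty$ estimate}
Let $\BB^N$ be the open unit ball of $\CC^N$ and put $\beta:=dd^c|z|^2$. In this section $B$ is an open subset of $X$ that is embedded in $\BB^N$ as a locally closed analytic set and admits a holomorphic map $h:B\to\CC^k$ with
\begin{equation}\label{h}
|h|\leq1,\qquad h^{-1}(0)=B^\sing.
\end{equation}
Every sufficiently small open neighborhood of a point of $X$ is of this kind; near a regular point we take $h=1$. We fix $p>1$. Densities are nonnegative Borel functions, and $L^p$ norms on subsets of $B$ refer to the measure $\beta^n$ on $B^\reg$.

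\begin{theorem}\label{estimate}
Let $u\in\psh(B)$ be bounded and satisfy $(dd^cu)^n\leq F\beta^n$ on $B^\reg$, where $F\in L^p(B)$. If $v\in\psh(B)$ is continuous and $E:=\{u<v\}$ is relatively compact in $B$, then
\[
\sup_B\,(v-u)\leq C\,\|F\|_{L^p(E)}^{1/n},
\]
where $C$ depends only on $n$, $N$ and $p$.
\end{theorem}

We begin with the two classical results mentioned in the introduction.

\begin{theorem}[Comparison principle \cite{BT82,Bed82}]\label{comparison}
Let $u,w$ be locally bounded plurisubharmonic functions on an $n$-dimensional complex manifold $M$. If $\{u<w\}$ is relatively compact in $M$, then
\[
\int_{\{u<w\}}(dd^cw)^n\leq\int_{\{u<w\}}(dd^cu)^n.
\]
\end{theorem}

The usual proof applies on any manifold. The function $\max(u,w)$ equals $u$ outside a compact set, so by Stokes' theorem the two functions have the same Monge-Amp\`ere mass on a relatively compact neighborhood of that set. One concludes by the local inequality $(dd^c\max(u,w))^n\geq\mathbf 1_{\{u<w\}}(dd^cw)^n+\mathbf 1_{\{u\geq w\}}(dd^cu)^n$ of \cite[Corollary 3.28]{GZ17}.

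Let $dV$ denote the Euclidean volume form $(dd^c|y|^2)^n$ on $\CC^n$.

\begin{theorem}[Ko\l odziej \cite{Kol96,Kol98}]\label{ball}
There is a constant $C_0=C_0(n,p)$ such that, for every $0\leq g\in L^p(\BB^n,dV)$, some $\psi\in\psh(\BB^n)$ satisfies
\[
(dd^c\psi)^n\geq g\,dV,\qquad -C_0\|g\|_{L^p}^{1/n}\leq\psi\leq0.
\]
\end{theorem}

\subsection{Subsolutions from coordinate projections}
The next lemma carries Theorem \ref{ball} over to $B^\reg$. We use repeatedly that $(dd^c(a+b))^n\geq(dd^ca)^n+(dd^cb)^n$ for locally bounded plurisubharmonic functions $a,b$.

\begin{lemma}\label{subsolution}
Put $C:=\binom NnC_0$. For every $0\leq g\in L^p(B)$, some $\psi\in\psh(B^\reg)$ satisfies
\[
(dd^c\psi)^n\geq g\beta^n,\qquad -C\|g\|_{L^p(B)}^{1/n}\leq\psi\leq0.
\]
\end{lemma}

\begin{proof}
For each subset $I\subset\{1,\dots,N\}$ with $n$ elements, let $\pi_I:B^\reg\to\BB^n$ be the projection $z\mapsto(z_i)_{i\in I}$. Expanding $\beta^n$ gives
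\begin{equation}\label{sum}
\beta^n=\sum_I\pi_I^*dV.
\end{equation}
Let $U_I\subset B^\reg$ be the open set where $\pi_I$ is locally biholomorphic. The nonnegative form $\pi_I^*dV$ vanishes outside $U_I$. Define a Borel function on $\BB^n$ by the countable sum
\[
g_I(y):=\Big(\sum_{x\in U_I,\ \pi_I(x)=y}g(x)^p\Big)^{1/p}.
\]
Then $g_I\circ\pi_I\geq g$ on $U_I$. By the change of variables formula and \eqref{sum},
\[
\int_{\BB^n}g_I^p\,dV=\int_{U_I}g^p\,\pi_I^*dV\leq\|g\|_{L^p(B)}^p.
\]
Let $\psi_I$ be the function that Theorem \ref{ball} associates with $g_I$. The inequality
\[
(dd^c(\psi_I\circ\pi_I))^n\geq g\,\pi_I^*dV
\]
holds on $U_I$ because $\pi_I$ is locally biholomorphic there. It therefore holds on $B^\reg$, since the right side has no mass outside $U_I$. By \eqref{sum}, the function $\psi:=\sum_I\psi_I\circ\pi_I$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{estimate}]
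Let $\psi$ be given by Lemma \ref{subsolution} for $g=\mathbf 1_EF$. For $\varep>0$, consider the locally bounded plurisubharmonic function
\[
w:=v+\psi+\varep\big(\log|h|+|z|^2-1\big)\quad\text{on }B^\reg.
\]
Since $w\leq v+\varep\log|h|\leq v$, the set $G:=\{u<w\}$ lies in $E$, and $\varep\log|h|\geq\inf_E(u-v)>-\infty$ on $G$. Hence $G$ is relatively compact in $B^\reg$, and Theorem \ref{comparison} gives
\[
\int_G(F+\varep^n)\beta^n\leq\int_G(dd^cw)^n\leq\int_G(dd^cu)^n\leq\int_GF\beta^n<\infty.
\]
Thus $w\leq u$ almost everywhere on $B^\reg$, and so everywhere on $B^\reg$, as both functions are plurisubharmonic. Letting $\varep\to0$, we get $v-u\leq-\psi\leq C\|F\|_{L^p(E)}^{1/n}$ on $B^\reg$. The upper bound extends to $B$ because $v-u$ is lower semicontinuous and $B^\reg$ is dense.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sect proof}

Adding a constant, we assume that $\varphi\geq0$. Let $\varphi_*(x):=\sup_{U}\inf_U\varphi$, where $U$ runs over the neighborhoods of $x$. Suppose that the upper semicontinuous function $\varphi$ is not continuous. Then $\varphi>\varphi_*$ at some point, so we can fix $\lambda\in(0,1)$ with
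\[
d:=\sup_X\,(\lambda\varphi-\varphi_*)>0.
\]
As $\lambda\varphi-\varphi_*$ is upper semicontinuous and $X$ is compact, the supremum is attained at a point $x_0$.

Embed a neighborhood of $x_0$ in $\CC^N$ so that $x_0=0$ and a local potential $\rho$ of $\omega$ extends to a smooth strictly plurisubharmonic function. After subtracting the real part of a holomorphic polynomial of degree at most two, this extension equals its Levi form at $0$ up to $o(|z|^2)$. Put $u:=\rho+\varphi$ and $B:=X\cap\{|z|<r\}$. If $r\in(0,1)$ is small, then $B$ satisfies \eqref{h}, its closure $\overline B$ is compact, and the following hold on a neighborhood of $\overline B$.
\begin{enumerate}
\item[(a)] $\rho(x_0)=0$ and $\rho>0$ elsewhere. In particular $u\geq0$.
\item[(b)] $(dd^cu)^n\leq F\beta^n$ on the regular part with $F\in L^p(\beta^n)$, since $\omega$ and $\beta$ are comparable.
\item[(c)] $u$ is the limit of a decreasing sequence of continuous plurisubharmonic functions $u_j$. To obtain them, mollify an extension of $u$ given by Definition \ref{def psh} and restrict to $X$.
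\end{enumerate}

Since $\rho$ is continuous, we have
\[
\lambda u-u_*=(\lambda\varphi-\varphi_*)-(1-\lambda)\rho.
\]
By (a), this upper semicontinuous function equals $d$ at $x_0$ and is less than $d$ on the compact set $\partial B$. So there is a number $c\in(0,d)$ such that
\begin{equation}\label{boundary}
\lambda u-u_*<c\quad\text{on }\partial B.
\end{equation}
Define
\[
v_j:=\lambda u_j-c,\qquad E_j:=\{x\in B:u<v_j\},\qquad K_j:=\{x\in\overline B:u_*\leq v_j\}.
\]
The sets $K_j$ are compact and decreasing, and their intersection misses $\partial B$ by \eqref{boundary}. Hence $E_j\subset K_j\subset B$ for large $j$, and Theorem \ref{estimate} applies to $u$ and $v_j$. Using $u_j\geq u$ and the continuity of $v_j$, we obtain
\begin{equation}\label{final}
0<d-c\leq v_j(x_0)-u_*(x_0)\leq\sup_B\,(v_j-u)\leq C\,\|F\|_{L^p(E_j)}^{1/n}.
\end{equation}
The sets $E_j$ decrease, and at a point common to all of them we would have $u\leq\lambda u-c$, which is impossible because $u\geq0$. So the right side of \eqref{final} tends to $0$ by dominated convergence. This contradiction proves the theorem.\hfill$\Box$

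\begin{remark}
In \cite{CC24,Dang26}, following \cite{Kol98}, one maximizes $\varphi-\varphi_*$ and then minimizes $\varphi$ on the set of maximum points; the multiplier has to be fitted to this point afterwards. The function $\lambda\varphi-\varphi_*=(\varphi-\varphi_*)-(1-\lambda)\varphi$ is a penalized form of that two-step problem. Letting the point depend on $\lambda$ is what makes \eqref{boundary} immediate.
\end{remark}

\section{The estimate in the unit ball}\label{sect ball}

We recall how Theorem \ref{ball} follows from the volume-capacity inequality in $\BB^n$, which is the smooth case of the inequality quoted in \cite{CC24}. The argument is Ko\l odziej's, with the usual iteration written as a weighted infimum. For a Borel set $E\subset\BB^n$, put
\[
V(E):=\int_EdV,\qquad \capa(E):=\sup\Big\{\int_E(dd^c\chi)^n:\chi\in\psh(\BB^n),\ -1\leq\chi\leq0\Big\}.
\]
The following facts are used.
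\begin{enumerate}
\item[(i)] For every $k\geq1$ there is a constant $C_k$ such that $V(E)\leq C_k\capa(E)^k$ for all Borel sets $E\subset\BB^n$; see \cite{ACKPZ09} for the stronger exponential bound.
\item[(ii)] For $0\leq g\in C^0(\overline{\BB^n})$ there is a unique $\psi\in\psh(\BB^n)\cap C^0(\overline{\BB^n})$ with $(dd^c\psi)^n=g\,dV$ and zero boundary values, and $\psi$ decreases when $g$ increases \cite{BT76}.
\item[(iii)] The operator $(dd^c\,\cdot\,)^n$ is weakly continuous along uniformly bounded decreasing sequences of plurisubharmonic functions \cite{BT82}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{ball}]
Let $q:=p/(p-1)$ and $A:=2nq$. Suppose first that $g\in C^0(\overline{\BB^n})$ and $\|g\|_{L^p}\leq1$. Take $\psi\leq0$ from (ii) and set $m(s):=V(\{\psi<-s\})$. If $s,t>0$ and $\chi\in\psh(\BB^n)$ satisfies $-1\leq\chi\leq0$, then
\[
\{\psi<-s-t\}\subset\{\psi<t\chi-s\}\subset\{\psi<-s\}\Subset\BB^n.
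\]
Theorem \ref{comparison} and H\"older's inequality give $t^n\capa(\{\psi<-s-t\})\leq m(s)^{1/q}$. By (i),
\[
t^Am(s+t)\leq C_{2q}\,m(s)^2.
\]
Let $0<\delta<\sup(-\psi)$ and $\kappa:=\inf_{0<s<\delta}m(s)(\delta-s)^{-A}$. Then $0<m(\delta)\delta^{-A}\leq\kappa\leq V(\BB^n)\delta^{-A}$. For $0<s<\delta$ and $t=(\delta-s)/2$ we have $m(s+t)\geq\kappa t^A$, and therefore
\[
\kappa\leq4^AC_{2q}\big(m(s)(\delta-s)^{-A}\big)^2.
\]
Taking the infimum over $s$ yields $\kappa\leq4^AC_{2q}\kappa^2$, whence $\delta^A\leq4^AC_{2q}V(\BB^n)$. So $\sup(-\psi)$ is bounded in terms of $n$ and $p$.

For a general $g\neq0$ we may assume $\|g\|_{L^p}=1/2$ by homogeneity. The Vitali-Carath\'eodory theorem, applied to $g^p$, gives a lower semicontinuous function $\tilde g\geq g$ with $\|\tilde g\|_{L^p}\leq1$. Write $\tilde g$ as the increasing limit of nonnegative continuous functions with compact support in $\BB^n$. The corresponding solutions in (ii) decrease and obey the bound just proved. By (iii), their limit $\psi$ satisfies $(dd^c\psi)^n=\tilde g\,dV\geq g\,dV$.
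\end{proof}

\end{document}
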